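\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\Ih}{\hat{\mathcal I}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\statement}[1]{\parbox{0.82\textwidth}{#1}}

\title{Random interlacements and amenability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teixeira and Tykesson proved that the random interlacement set of a transient
transitive graph is almost surely connected at every intensity precisely when
the graph is amenable. We give a short proof in which each direction is a first
moment computation. In the amenable case, counting the edges of a finite forest
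shows that a random walk cannot escape from any cluster, and this forces
connectedness. In the nonamenable case, we bound the two-point function by a
geometric series of operators. This gives infinitely many infinite components
in the same explicit range of intensities as the original proof. We use no
ergodicity, trifurcation points, path surgery or couplings.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Random interlacements were defined on $\mathbb Z^d$, $d\ge3$, by Sznitman
\cite{Szn10}, and on general transient graphs $G=(V,E)$ by Teixeira
\cite{Tei09}. The model is a Poisson collection of doubly infinite random walk
trajectories, whose density is set by a parameter $u>0$. The vertices they
visit form the interlacement set $\I$, which satisfies
\begin{equation}\label{e:void}
\PP_u[\I\cap K=\varnothing]=e^{-u\capa(K)}\qquad\text{for finite }K\subset V.
\end{equation}
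Precise definitions are in Section~\ref{s:notation}.

Sznitman showed that on $\mathbb Z^d$ the set $\I$ is connected however small
$u$ is. Teixeira and Tykesson \cite{TT13} found that, among transient
transitive graphs, this property characterizes amenability. Their theorem has
two halves. The first is that
\begin{equation}\label{e:amen}
\statement{on a transient, transitive, amenable graph, $\I$ is $\PP_u$-a.s.\
connected for each $u>0$, even if only the edges crossed by the trajectories
may be used;}
\end{equation}
see Theorem~\ref{t:amen}. The second does not need transitivity:
\begin{equation}\label{e:nonamen}
\statement{on a nonamenable graph with degrees at most $\Delta$ and spectral
radius $\rho$, the set $\I$ has $\PP_u$-a.s.\ infinitely many infinite
components when $0<u<\frac1{2\Delta^2}\bigl(\frac1\rho-1\bigr)$;}
\end{equation}
see Theorem~\ref{t:nonamen}. The purpose of this paper is to give short proofs
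of both statements. We rely only on the construction of the model, the Mecke
equation for Poisson processes, and the spectral gap of nonamenable graphs.

The original proof of \eqref{e:amen}, in \cite[Theorem~3.3]{TT13}, adapts the
method of Burton and Keane \cite{BK89}, as Sznitman had done on $\mathbb Z^d$.
It establishes ergodicity, reduces the number of components to $1$ or
$\infty$, and then builds trifurcation points. This last step needs a surgery
on trajectories, because the model lacks finite energy. The original proof of
\eqref{e:nonamen}, in \cite[Sections~4--6]{TT13}, dominates a component of $\I$
by a frog model, dominates the frog model by a two-type branching random walk,
and estimates the latter. Quantitative proofs of connectedness exist on
$\mathbb Z^d$ \cite{PT11,RS12}. For general transitive graphs we know of no
proof other than that of \cite{TT13}, which is the one invoked in later work
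such as \cite{MS23}.

Our proof of \eqref{e:amen} rests on an inequality that holds on every
transient graph, at every intensity and for every finite $K\subset V$:
\begin{equation}\label{e:keyintro}
\EE_u\Bigl[\sum_{\text{clusters }C}\capa(C\cap K)\Bigr]\le2\capa(K).
\end{equation}
By the Mecke equation, this comes down to the fact that a finite forest has
average degree at most $2$. The right side is at most a constant times the size
of the boundary of $K$. If a random walk could escape from a cluster, the left
side would be at least a constant times the volume of $K$. So on an amenable
transitive graph a random walk hits every cluster, and then so does each
trajectory of the process. For \eqref{e:nonamen}, we compute the expected
number of chains of distinct trajectories between two vertices. The resulting
bound is a geometric series in the Green operator.

Several of these ideas have precedents. Playing volume against boundary by
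counting in a forest is the principle of \cite{BK89}; our forest has the
trajectories as its vertices, so there is no local configuration to construct.
Chebunin and Last \cite{CL24} prove uniqueness in the random connection model
by adding and removing Poisson points through the Mecke equation, together
with the method of Aizenman, Kesten and Newman \cite{AKN87}. They assume that
each point has finitely many neighbors, which fails for trajectories. That a
set hit almost surely by a random walk absorbs all further trajectories is used
in \cite[Section~7]{TT13} and in \cite{MS23}. First moment bounds on chains of
Poisson objects are standard; see \cite{RS12} for interlacements on
$\mathbb Z^d$ and \cite{BBGT24} for cylinders in hyperbolic space. As far as we
know, \eqref{e:keyintro} and its use here are new.

The theorem of \cite{TT13} was motivated by the conjecture of Benjamini and
Schramm \cite{BS96} that Bernoulli percolation on a nonamenable transitive
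graph has a nonuniqueness phase. A recent preprint \cite{OAI26} announces a
proof of its bond version, which we do not use. Our proof of \eqref{e:nonamen}
does borrow from that subject: the use of the spectral radius goes back to
\cite[Theorem~4]{BS96}, and treating the two-point function as an operator on
$\ell^2$ is the point of view of Hutchcroft \cite{Hut19}.

Section~\ref{s:notation} sets up the model and states the results we quote.
Sections~\ref{s:amen} and~\ref{s:nonamen} prove \eqref{e:amen} and
\eqref{e:nonamen}, and can be read independently of each other.

\section{Notation and definitions}\label{s:notation}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph on which
simple random walk is transient. We write $d_x$ for the degree of $x$ and
$\Delta=\sup_xd_x$. For $K\subset V$, let $\partial K$ be the set of vertices
outside $K$ with a neighbor in $K$. The graph is \emph{amenable} if
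$\inf|\partial K|/|K|=0$, the infimum being over finite nonempty sets. It is
\emph{transitive} if its automorphism group acts transitively on $V$, in which
case $\Delta<\infty$.

Let $P_x$ be the law of simple random walk $(X_n)_{n\ge0}$ from $x$, let $p$ be
its transition matrix, and let $g=\sum_{n\ge0}p^n$ be its Green function.
Reversibility gives $d_xg(x,y)=d_yg(y,x)$. The \emph{spectral radius} is
$\rho=\limsup_np^n(x,x)^{1/n}$. We let matrices act on the space $\ell^2$ with
norm $\|h\|^2=\sum_xd_xh(x)^2$. It is classical (see \cite{Dod84} or
\cite[Section~6.2]{LP16}) that
\begin{equation}\label{e:gap}
\text{if $G$ is nonamenable and $\Delta<\infty$, then $\|p\|=\rho<1$, and so
$\|g\|\le(1-\rho)^{-1}$.}
\end{equation}

For any $A\subset V$, finite or infinite, set
\[
\tilde H_A=\inf\{n\ge1:X_n\in A\},\qquad
e_A(x)=1_{\{x\in A\}}\,d_x\,P_x[\tilde H_A=\infty].
\]
The \emph{capacity} of a finite set $K$ is $\capa(K)=\sum_xe_K(x)$. Only
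vertices adjacent to $\partial K$ contribute to this sum, so
\begin{equation}\label{e:capbdry}
\capa(K)\le\Delta^2|\partial K|.
\end{equation}

A \emph{trajectory} is a nearest-neighbor path $w:\mathbb Z\to V$ that visits
each vertex finitely often, considered up to a shift of time. Let $W^*$ be the
space of trajectories, with the $\sigma$-algebra induced by the coordinates.
Let $W_K^*$ be the set of those that visit $K$, and $W_x^*=W^*_{\{x\}}$.

\begin{theorem}[{\cite[Theorem~2.1]{Tei09}}]\label{t:nu}
There is exactly one $\sigma$-finite measure $\nu$ on $W^*$ with the following
property. Let $K$ be finite, and parametrize each $w\in W_K^*$ so that it first
visits $K$ at time $0$. Then, for $x\in K$ and measurable sets $A,B$ of paths
from $x$,
\[
\nu\bigl[w\in W_K^*:\ (w(-n))_{n\ge0}\in A,\ (w(n))_{n\ge0}\in B\bigr]
=d_x\,P_x[A,\ \tilde H_K=\infty]\,P_x[B].
\]
\end{theorem}

By uniqueness, $\nu$ is invariant under the automorphisms of $G$. Apart from
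this, we use only that $\nu(W_K^*)=\capa(K)$ and that
\begin{equation}\label{e:forward}
\statement{under $\nu$ restricted to $W_x^*$, the path from the first visit to
$x$ onward has distribution $\capa(\{x\})\,P_x$.}
\end{equation}
A trajectory through $x$ and $y$ visits $y$ at or after its first visit to $x$,
or the other way round. Since $\capa(\{x\})\le d_x$, and the walk from $x$
visits $y$ with probability at most $g(x,y)$, \eqref{e:forward} gives
\begin{equation}\label{e:two}
\nu(W_x^*\cap W_y^*)\le d_xg(x,y)+d_yg(y,x)\le2\Delta\,g(x,y).
\end{equation}

Under $\PP_u$, let $\omega=\sum_i\delta_{w_i}$ be a Poisson process on $W^*$
with intensity $u\nu$. The \emph{interlacement set} $\I$ is the union of the
ranges of the $w_i$. Its \emph{components} are those of the subgraph of $G$
that it induces. Let $\Ih$ be the graph with vertex set $\I$ whose edges are
those crossed by some $w_i$. The \emph{clusters} of $\omega$ are the vertex
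sets of the components of $\Ih$. The range of each $w_i$ is infinite and lies
in a single cluster. Hence all clusters and all components of $\I$ are
infinite.

We use two forms of the Mecke equation, valid for Poisson processes with any
$\sigma$-finite intensity.

\begin{theorem}[{\cite[Theorems~4.4 and~4.5]{LaP18}}]
For nonnegative measurable $f,f_1,\dots,f_n$,
\begin{align}
\EE_u\Bigl[\sum_if(w_i,\omega-\delta_{w_i})\Bigr]
&=u\,\EE_u\Bigl[\int f(w,\omega)\,\nu(dw)\Bigr],\label{e:mecke}\\
\EE_u\Bigl[\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_{k=1}^nf_k(w_{i_k})\Bigr]
&=\prod_{k=1}^n\Bigl(u\int f_k\,d\nu\Bigr).\label{e:mecken}
\end{align}
\end{theorem}

\begin{remark}
On a transitive graph $\I$ is a.s.\ nonempty, so \eqref{e:amen} does not hold
for a trivial reason. To see this, fix $o\in V$ and a finite set $K$. By
\eqref{e:two}, every $y\in V$ satisfies
\[
\nu(W^*)\ge\nu(W_K^*\cup W_y^*)\ge\capa(K)+\capa(\{o\})-2\Delta\sum_{x\in K}g(y,x).
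\]
The last sum has infimum $0$ over $y$, since its $P_o$-mean at $y=X_n$ is the
tail $\sum_{k\ge n}P_o[X_k\in K]$ of a convergent series. Letting
$K\uparrow V$ gives $\nu(W^*)\ge\nu(W^*)+\capa(\{o\})$, so $\nu(W^*)=\infty$.
\end{remark}

\section{The amenable case}\label{s:amen}

We start with \eqref{e:keyintro}, which needs neither transitivity nor
amenability. Sums over $C$ run over the clusters of $\omega$.

\begin{lemma}\label{l:key}
For every $u>0$ and every finite $K\subset V$,
\[
\EE_u\Bigl[\sum_C\capa(C\cap K)\Bigr]\le2\capa(K).
\]
\end{lemma}

\begin{proof}
Let $m(w,\omega)$ be the number of clusters $C$ of $\omega$ such that $w$
visits $C\cap K$. Then $\int m(w,\omega)\,\nu(dw)=\sum_C\capa(C\cap K)$, so
\eqref{e:mecke} gives
\begin{equation}\label{e:palm}
u\,\EE_u\Bigl[\sum_C\capa(C\cap K)\Bigr]
=\EE_u\Bigl[\sum_{i\in N}m(w_i,\omega-\delta_{w_i})\Bigr],
\end{equation}
where $N$ is the a.s.\ finite set of indices $i$ such that $w_i$ visits $K$.
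Make $N$ into a graph by joining distinct $i$ and $j$ when $w_i$ and $w_j$
share a vertex. Let $F$ consist of one spanning tree of each component of this
graph. We claim that
\begin{equation}\label{e:deg}
m(w_i,\omega-\delta_{w_i})\le\deg_F(i)\qquad\text{for all }i\in N.
\end{equation}

Indeed, let $C$ be a cluster of $\omega-\delta_{w_i}$ that $w_i$ visits at a
vertex of $K$. This vertex lies on some $w_j$ with $j\ne i$, so $j$ is a
neighbor of $i$ in $N$. Follow the path in $F$ from $j$ to $i$, and stop one
step before $i$. Consecutive trajectories along the way share a vertex, and
none has index $i$, so they all lie in $C$. Thus $C$ contains the range of
$w_k$ for some neighbor $k$ of $i$ in $F$. Distinct clusters are disjoint and
so give distinct $k$, which proves \eqref{e:deg}.

The degrees of the forest $F$ add up to at most $2|N|$. Hence \eqref{e:palm} is
at most $2\,\EE_u[|N|]=2u\capa(K)$.
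\end{proof}

\begin{theorem}\label{t:amen}
If $G$ is transient, transitive and amenable, then for each $u>0$ the graph
$\Ih$, and therefore the set $\I$, is $\PP_u$-a.s.\ connected.
\end{theorem}

\begin{proof}
By transitivity, $\alpha=\EE_u[\sum_Ce_C(x)]$ does not depend on $x$. Escaping
from $C\cap K$ is easier than escaping from $C$, so
$\capa(C\cap K)\ge\sum_{x\in K}e_C(x)$. Lemma~\ref{l:key} and
\eqref{e:capbdry} therefore give
\[
\alpha|K|\le2\capa(K)\le2\Delta^2|\partial K|\qquad\text{for every finite }K.
\]
Amenability forces $\alpha=0$. That is, almost surely,
$P_x[\tilde H_C<\infty]=1$ for every cluster $C$ and every $x\in C$.

Fix such an $\omega$ and one of its clusters $C$. By the strong Markov
property, a walk started in $C$ a.s.\ visits $C$ infinitely often. This walk
reaches any given vertex $y$ with positive probability, so the walk started at
$y$ also a.s.\ visits $C$ infinitely often. By \eqref{e:forward} and
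$W^*=\bigcup_yW_y^*$, it follows that $\nu$-almost every trajectory visits $C$.

Now apply \eqref{e:mecke} with $f(w,\omega)$ equal to the number of clusters of
$\omega$ that $w$ does not visit. We have just shown that the right side
vanishes. Hence, almost surely, each $w_i$ visits every cluster of
$\omega-\delta_{w_i}$, and so $\Ih$ is connected.
\end{proof}

\section{The disconnected phase}\label{s:nonamen}

Let $\tau(x,y)$ be the $\PP_u$-probability that $x$ and $y$ lie in the same
component of $\I$. We show that $\tau$ is square summable when $u$ is small,
and deduce \eqref{e:nonamen}.

\begin{theorem}\label{t:nonamen}
Let $G$ be nonamenable with $\Delta<\infty$, and let
\[
0<u<u_0:=\frac1{2\Delta^2}\Bigl(\frac1\rho-1\Bigr).
\]
Then $\sum_x\tau(x,y)^2<\infty$ for every $y\in V$, and $\I$ has $\PP_u$-a.s.\
infinitely many infinite components.
\end{theorem}

\begin{proof}
A \emph{chain} from $x$ to $y$ is a sequence of triples $(i_k,a_k,b_k)$,
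$1\le k\le n$, such that $w_{i_k}$ visits the vertices $a_k$ and $b_k$, with
$a_1=x$, $b_n=y$, and $b_k$ adjacent to $a_{k+1}$ for $k<n$. A path from $x$ to
$y$ in $\I$ yields a chain, with $a_k=b_k$ its $k$th vertex. In a shortest
chain the indices are distinct: if $i_k=i_l$ with $k<l$, the triples from the
$k$th to the $l$th could be replaced by $(i_k,a_k,b_l)$.

So $\tau(x,y)$ is at most the expected number of chains with distinct indices.
By \eqref{e:mecken} and \eqref{e:two}, each triple contributes a factor of at
most $2u\Delta\,g(a_k,b_k)$ to this expectation. The indicator that $b_k$ is
adjacent to $a_{k+1}$ is at most $\Delta\,p(b_k,a_{k+1})$. Summing over the
intermediate vertices and over $n$, we get
\[
\tau(x,y)\le T(x,y),\qquad\text{where}\quad
T=2u\Delta\,g\sum_{n\ge1}\bigl(2u\Delta^2\,pg\bigr)^{n-1}.
\]
By \eqref{e:gap}, $\|2u\Delta^2pg\|\le2u\Delta^2\rho/(1-\rho)=u/u_0<1$. Thus
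$T$ is a bounded operator, and $\sum_x\tau(x,y)^2\le\|T1_{\{y\}}\|^2<\infty$.

In particular, we can successively choose distinct vertices $y_1,y_2,\dots$
with $\sum_{i<j}\tau(y_j,y_i)\le2^{-j}$. By the Borel--Cantelli lemma, almost
surely only finitely many $y_j$ share a component of $\I$ with an earlier
$y_i$. As all components are infinite, it remains to show that $\I$ a.s.\
contains infinitely many $y_j$.

For finite $K$, put $h(y)=e_K(y)/d_y\in[0,1]$. Decomposing the walk at its last
visit to $K$ shows that $\sum_yg(x,y)h(y)=1$ for $x\in K$. Hence
\[
|K|\le\|gh\|^2\le(1-\rho)^{-2}\|h\|^2\le(1-\rho)^{-2}\capa(K).
\]
By \eqref{e:void}, $\I$ therefore a.s.\ meets any given infinite set. Applying
this to $\{y_j:j\ge n\}$ for each $n$ finishes the proof.
\end{proof}

For the critical value
$u_c=\inf\{u>0:\I\text{ is $\PP_u$-a.s.\ connected}\}$,
Theorem~\ref{t:nonamen} gives $u_c\ge u_0$, which is the bound of
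\cite[Theorem~6.3]{TT13}. Since $u_0>0$ by \eqref{e:gap},
Theorems~\ref{t:amen} and~\ref{t:nonamen} together show that a transient
transitive graph is amenable if and only if $\I$ is $\PP_u$-a.s.\ connected for
all $u>0$.

\end{document}
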